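# Exact dispersion equation and the number of undamped spin waves in arbitrary-spin quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study collisionless excitations of a spin-$F$ gas with multipolar exchange interaction in an axial field of any strength. We neither expand the kinetic equation in gradients nor truncate the dispersion equation. For a degenerate Fermi gas, we count the undamped spin waves in every channel $m\neq0$. A contact interaction generically gives one branch per pair of levels, and we find all gaps and stiffnesses. A potential with a tail $r^{-s}$ behaves differently. The number of modes is finite at each small wave number $k$, but diverges as $k\to0$ like $(\ln 1/k)^{2/(s-1)}$ or like $k^{-1/(s-1)}$, according to the geometry of the particle–hole continuum. We prove both laws with their exact constants.

## 1. Introduction

Atomic gases with spin $F>1/2$ carry quadrupolar and higher moments in addition to magnetization, and each moment can oscillate. At high frequencies these oscillations obey a collisionless kinetic equation. The first questions about this equation are how many undamped modes it has and where they lie.

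Yip and Ho [1] answered them for a Fermi gas of arbitrary spin with contact interaction in a weak field. Later works treated spin-1 Bose gases [2] and spin-3/2 Fermi gases [3,4]. Bulakhov, Peletminskii and Slyusarenko [5] then formulated a general approach with finite-range multipolar exchange and an arbitrary axial field. Their dispersion equation retains the linear term of a determinant, so that the potential enters only through its integral. In a nonzero field they solved it for the extreme channel $|m|=2F$. They also conjectured that its interaction terms cancel at $m=0$ for every polarized Fermi gas. Their Hamiltonian has since been extended to mixtures [6].

The shape of the potential is known to matter at weak polarization. There the spin-flip continuum at $k=0$ is a single line, and each harmonic of the Landau function splits a Silin mode from it [7,8]. At finite polarization, the Landau parameters no longer suffice [9]. The line broadens into a band that may absorb the modes, and a high-spin gas has several coupled bands in each channel. Recent rigorous studies of exchange dynamics concern Landau damping and plasmons [10,11]. We know of no count of the spin waves at finite polarization and finite range, even for $F=1/2$.

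We obtain this count for arbitrary half-integer spin. The key idea is to reduce the problem near a band edge to an operator on a sphere. It comes from the theory of Schrödinger operators whose kinetic energy is minimal on a surface [12–14], where infinitely many bound states are known to occur. The present problem has three further features: the operator is self-adjoint only in an indefinite metric, the modes may lie in gaps between coupled bands, and a nonzero $k$ tilts the edge.

Section 2 fixes the model, and Section 3 gives the exact dispersion equation for both statistics. Section 4 solves it for contact interaction, settles the conjecture of [5], and proves the counting theorem. Section 5 discusses the results.

## 2. Hamiltonian and unexpanded kinetic equation

We use the Hamiltonian of [5] and set $\hbar=1$. An atom with spin projection $\alpha=-F,\dots,F$ has energy $p^2/2M+z_\alpha$, where $z_\alpha=-\sum_jh^j_0(T^j_0)_{\alpha\alpha}$ and $T^j_\mu$ are the spherical tensor operators. The pair potential is

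$$
V_{\alpha\beta;\gamma\delta}(r)=\sum_{j=0}^{2F}\mathcal U^{[j]}(r)\sum_{\mu=-j}^{j}(-1)^\mu(T^j_\mu)_{\alpha\gamma}(T^j_{-\mu})_{\beta\delta}. \tag{1}
$$

It is real, vanishes unless $\alpha+\beta=\gamma+\delta$, and satisfies $V_{\alpha\beta;\gamma\delta}=V_{\beta\alpha;\delta\gamma}=V_{\gamma\delta;\alpha\beta}$. A hat denotes the Fourier transform, and $\int_{\mathbf p}=\int d^3p/(2\pi)^3$.

Without collisions, the one-body density matrix obeys $i\partial_tf=[\varepsilon,f]$. The interaction part of $\varepsilon_{\alpha\gamma}(\mathbf x,\mathbf x')$ is

$$
\sum_{\beta\delta}\Big[\delta(\mathbf x-\mathbf x')\!\int\! d^3y\,V_{\alpha\beta;\gamma\delta}(\mathbf x-\mathbf y)f_{\delta\beta}(\mathbf y,\mathbf y)\pm V_{\alpha\beta;\delta\gamma}(\mathbf x-\mathbf x')f_{\delta\beta}(\mathbf x,\mathbf x')\Big], \tag{2}
$$

with the upper sign for bosons. This is the time-dependent Hartree–Fock equation. Its expansion to first order in gradients is the kinetic equation of [5].

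Every homogeneous diagonal state $n_\alpha(p)$ is stationary, with particle energies

$$
\varepsilon_\alpha(p)=\frac{p^2}{2M}+z_\alpha+\sum_\beta\int_{\mathbf p'}\big[\hat V_{\alpha\beta;\alpha\beta}(0)\pm\hat V_{\alpha\beta;\beta\alpha}(\mathbf p-\mathbf p')\big]n_\beta(p'). \tag{3}
$$

## 3. Linearized equation and its determinant

Perturbations with different $m$ decouple. Put $\varphi_\alpha(\mathbf p)=\delta f_{\alpha+m,\alpha}(\mathbf p+\mathbf k/2,\mathbf p-\mathbf k/2)$, with time dependence $e^{-i\omega t}$. Linearization gives

$$
\omega\varphi_\alpha=E_\alpha\varphi_\alpha+w_\alpha(K\varphi)_\alpha, \tag{4}
$$

where

$$
E_\alpha=\varepsilon_{\alpha+m}(\mathbf p+\tfrac{\mathbf k}2)-\varepsilon_\alpha(\mathbf p-\tfrac{\mathbf k}2),\qquad
w_\alpha=n_\alpha(\mathbf p-\tfrac{\mathbf k}2)-n_{\alpha+m}(\mathbf p+\tfrac{\mathbf k}2),
$$

$$
(K\varphi)_\alpha(\mathbf p)=\sum_\beta\int_{\mathbf p'}\big[\hat D_{\alpha\beta}(k)\pm\hat X_{\alpha\beta}(\mathbf p-\mathbf p')\big]\varphi_\beta(\mathbf p'). \tag{5}
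$$

The direct and exchange matrices $D_{\alpha\beta}=V_{\alpha+m,\beta;\alpha,\beta+m}$ and $X_{\alpha\beta}=V_{\alpha+m,\beta;\beta+m,\alpha}$ are real and symmetric.

Where $w_\alpha=0$, Eq. (4) describes free streaming, which an external field does not excite. We therefore restrict $\varphi_\alpha$ to the support of $w_\alpha$. The values of the $E_\alpha$ on these supports form the *continuum*.

For integrable $V$ and $w$, the operator $|w|^{1/2}K|w|^{1/2}$ is of trace class. Indeed, its direct part has finite rank, and its exchange part is a product of two Hilbert–Schmidt operators. By the Fredholm alternative [15], the eigenfrequencies outside the continuum are exactly the roots of

$$
\det\Big[1-\frac{\operatorname{sgn}w}{\omega-E}\,|w|^{1/2}K|w|^{1/2}\Big]=0. \tag{6}
$$

This is the random phase approximation with full exchange, valid for both statistics. The determinant begins with

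$$
1-\sum_\alpha\big[\hat D_{\alpha\alpha}(k)\pm\hat X_{\alpha\alpha}(0)\big]\chi_\alpha+\dots,\qquad \chi_\alpha=\int_{\mathbf p}\frac{w_\alpha}{\omega-E_\alpha}. \tag{7}
$$

The general dispersion equation of [5] consists of these two terms, expanded in gradients and with the interaction omitted from $E_\alpha$. At a root the second term is of order one, so the remaining terms need not be small.

## 4. Solution of the dispersion equation

From now on we consider fermions at zero temperature, $n_\alpha=\Theta(p_\alpha-p)$, with arbitrary Fermi momenta.

For $m\ne0$, we discard pairs of empty levels and assume $p_\alpha\neq p_{\alpha+m}$ for the remaining $d\le2F+1-|m|$ pairs. For small $k$, the weight $w_\alpha$ equals $\sigma_\alpha=\operatorname{sgn}(p_\alpha-p_{\alpha+m})$ on the region $\Omega_\alpha$ between two nested Fermi spheres, and vanishes elsewhere. If one level is empty, $\Omega_\alpha$ is a ball. Equation (4) becomes the eigenvalue problem for

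$$
L=E+\sigma K\quad\text{on}\quad\bigoplus_\alpha L^2\big(\Omega_\alpha,\,d^3p/(2\pi)^3\big).
$$

We impose a stability condition.

**(S)** There are a real $\mu$ and a $c>0$ such that $Q=\sigma(L-\mu)\ge c$ for all small $k\geq0$.

If all $\sigma_\alpha$ are equal, as for populations ordered by the linear Zeeman effect, (S) holds automatically at any coupling. For mixed signs, it holds with $\mu=0$ at weak coupling whenever $z_{\alpha+m}-z_\alpha$ has the sign $\sigma_\alpha$.

Under (S), $L$ is self-adjoint in the scalar product $(\varphi,Q\psi)$, so its spectrum is real. Since $K$ is compact, (S) also implies $\sigma(E-\mu)\ge c$. We call the eigenvalues outside the continuum *undamped modes* and denote their number, with multiplicity, by $N_m(k)$.

### 4.1. The case of contact interaction

Here $g=\hat D-\hat X$ is a constant matrix, and $E_\alpha=\Delta_\alpha+\mathbf{pk}/M$ with constant $\Delta_\alpha=\varepsilon_{\alpha+m}-\varepsilon_\alpha$. Equation (6) reduces to

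$$
\det\big[\delta_{\alpha\beta}-\chi_\alpha g_{\alpha\beta}\big]=0. \tag{8}
$$

Let $\nu_\alpha$ and $\tau_\alpha$ be the number and kinetic energy densities of level $\alpha$, and put $b_\alpha=\nu_\alpha-\nu_{\alpha+m}$.

**Proposition.** *Let $m\neq0$ and assume (S). Suppose that the eigenvalues $\omega_i$ of the matrix $\mathcal L_{\alpha\beta}=\Delta_\alpha\delta_{\alpha\beta}+b_\alpha g_{\alpha\beta}$ are simple and differ from all $\Delta_\alpha$. Then $N_m(k)=d$ for small $k$, and the branches are*

$$
\omega=\omega_i+\frac{k^2}{2M}\,
\frac{\displaystyle\sum_\alpha\frac{y_\alpha^2}{b_\alpha^2}\Big[\nu_\alpha+\nu_{\alpha+m}+\frac43\,\frac{\tau_\alpha-\tau_{\alpha+m}}{\omega_i-\Delta_\alpha}\Big]}{\displaystyle\sum_\alpha y_\alpha^2/b_\alpha}+O(k^4), \tag{9}
$$

*where $\mathcal Ly=\omega_iy$.*

*Proof.* For real $\omega$ outside the continuum, $b_\alpha/\chi_\alpha$ is a harmonic mean of $\omega-E_\alpha$, whose values have one sign. It therefore equals $\omega-\Delta_\alpha+O(k)$, uniformly in $\omega$. Equation (8) becomes $\det[\omega-\mathcal L+O(k)]=0$, so all roots approach the $\omega_i$.

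Near $\omega_i$, the function $\chi_\alpha$ is analytic in $\omega$ and $k^2$. Expanding its denominator gives

$$
\frac{b_\alpha}{\chi_\alpha}=\omega-\Delta_\alpha-\frac{k^2}{2Mb_\alpha}\Big[\nu_\alpha+\nu_{\alpha+m}+\frac43\frac{\tau_\alpha-\tau_{\alpha+m}}{\omega-\Delta_\alpha}\Big]+O(k^4).
$$

The implicit function theorem gives exactly one simple root near each $\omega_i$. First-order perturbation theory for the symmetric matrix $\chi^{-1}-g$ yields (9). ∎

For $F=1/2$, Eq. (9) is the known spin-wave law of the Stoner model [16]. Its gap is $z_{\alpha+m}-z_\alpha$, as Larmor's theorem requires. This relies on the mean-field part of $\Delta_\alpha$, which is omitted in [5].

Now let $m=0$. For any potential, $D_{\alpha\alpha}=X_{\alpha\alpha}=V_{\alpha\alpha;\alpha\alpha}$. The bracket in (7) thus vanishes at $k=0$ for every half-integer $F$. This proves the cancellation conjectured in [5].

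The cancellation does not exclude zero sound. Put $\omega=uk$ and let $k\to0$. Then, for each occupied level,

$$
\chi_\alpha=\frac{Mp_\alpha}{2\pi^2}\Big(\frac{\xi_\alpha}2\ln\frac{\xi_\alpha+1}{\xi_\alpha-1}-1\Big)>0,\qquad \xi_\alpha=\frac{Mu}{p_\alpha}>1 .
$$

Let $p_\alpha$ be the largest Fermi momentum, and suppose $g_{\alpha\beta}\ne0$ for some occupied level $\beta$. The matrix $\chi^{1/2}g\chi^{1/2}$ has zero diagonal, so its largest eigenvalue is at least $|g_{\alpha\beta}|\sqrt{\chi_\alpha\chi_\beta}$. This eigenvalue diverges as $u\downarrow p_\alpha/M$ and vanishes as $u\to\infty$. Hence (8) has an undamped root. For two components, such coupled equations are known; see, for example, [17].

### 4.2. The case of finite-range interaction

Fix $m\ne0$. We assume a power-law tail.

**(T)** The $\mathcal U^{[j]}$ are bounded, and $r^s\mathcal U^{[j]}(r)$ has a finite limit as $r\to\infty$ for some $s>4$. The numbers $C_\alpha=\lim r^sX_{\alpha\alpha}(r)$ are nonzero.

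Here $X_{\alpha\alpha}$ is the spin-conserving potential between the levels $\alpha$ and $\alpha+m$. The van der Waals interaction has $s=6$.

The exchange term in (3) is the Fourier transform of a function that is $O(r^{-s-2})$, because the transform of a Fermi ball is $O(r^{-2})$. Consequently, $\varepsilon_\alpha$ has uniformly continuous second derivatives.

At $k=0$, the component $\alpha$ fills a band. This band consists of the values of

$$
\Delta_\alpha(p)=\varepsilon_{\alpha+m}(p)-\varepsilon_\alpha(p)
$$

for $p$ between $p_\alpha$ and $p_{\alpha+m}$. An *edge* is an end point of the union of the bands. We assume that the edges are nondegenerate.

**(E)** The $2d$ end points of the bands are distinct. Each edge is attained at a single radius $p_*$ and is of one of three kinds:

- (i) $p_*>0$ is one of the two Fermi momenta, and $\Delta_\alpha'(p_*)\neq0$;
- (ii) $p_*$ lies strictly between them, and $\Delta_\alpha''(p_*)\ne0$;
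- (iii) $p_*=0$, and $\Delta''_\alpha(0)\neq0$.

For kinds (i) and (ii), the velocities $\varepsilon_\alpha'(p_*)$ and $\varepsilon_{\alpha+m}'(p_*)$ are nonzero.

Put $\iota=+1$ for a lower edge and $\iota=-1$ for an upper edge. We call an edge *binding* if it is of kind (i) or (ii) and $\iota\sigma_\alpha C_\alpha>0$.

**Theorem.** *Assume (S), (T) and (E). Then $N_m(k)$ is finite for all small $k>0$, and, as $k\to0$,*

$$
N_m(k)=(1+o(1))\sum_{\text{binding edges}}N_*(k)+O(1). \tag{10}
$$

*The contribution of an edge is*

$$
N_*(k)=p_*^2\left[\frac{\gamma_s|C_\alpha|}{|\Delta_\alpha'(p_*)|}\ln\frac{p_*}{k}\right]^{2/(s-1)}\qquad\text{for kind (i)}, \tag{11}
$$

$$
N_*(k)=\frac{s-1}{s-2}\,p_*^2\left[\frac{\pi^2\gamma_s^2C_\alpha^2}{|\Delta''_\alpha(p_*)|\,vk}\right]^{1/(s-1)}\qquad\text{for kind (ii)}, \tag{12}
$$

*where $v=|\varepsilon_\alpha'(p_*)|$ and $\gamma_s=\Gamma(s-1)/[2^{s-1}\Gamma(s/2)^2]$. If a binding edge exists, then $N_m(0)=\infty$.*

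*Proof.* We write $n(\lambda;B)$ for the number of eigenvalues of $B$ above $\lambda$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. All $O(1)$ bounds are uniform in small $k$.

**Step 1. Reduction to a compact operator.** By (E), the continuum at small $k$ has the same gaps as at $k=0$, with slightly displaced edges. Fix a point $\omega_1$ in each gap. In the two infinite gaps, take $|\omega_1|>\sup_k\|L\|$. The multiplicity of $\omega_1$ as an eigenvalue is at most $\|(\omega_1-E)^{-1}K\|_1=O(1)$. It therefore suffices to count the eigenvalues between $\omega_1$ and an adjacent edge $\omega_*=\omega_*(k)$.

Put $P(x)=(x-\mu)(x-\omega_1)(x-\omega_*)$. Then

$$
\sigma P(L)=Q(L-\omega_1)(L-\omega_*).
$$

By the spectral theorem in the scalar product $(\varphi,Q\psi)$, the required number is the negative index of $\sigma P(L)$. This is the maximal dimension of a subspace on which its quadratic form is negative.

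The direct term has rank at most $d$. Deleting it changes $\sigma P(L)$ by an operator of rank at most $3d$, and changes the index by at most $3d$. We may thus replace $L$ by $E-\sigma\mathcal X$, where $\mathcal X$ has the kernel $\hat X(\mathbf p-\mathbf p')$.

The function $G=\sigma P(E)$ satisfies $G\ge\mathrm{const}\,|E-\omega_*|$, and is positive almost everywhere by Step 2. The substitution $\psi=G^{1/2}\varphi$ has dense range. It shows that the index equals $n(1;B)$, where

$$
B=G^{-1/2}\sigma\big[P(E)-P(E-\sigma\mathcal X)\big]G^{-1/2}. \tag{13}
$$

The compactness of $B$ is established in Step 3. We also note that $P'(\omega_*)$ stays away from zero and has the sign $\iota\sigma_\alpha$, where $\alpha$ is the band to which the edge belongs.

**Step 2. Shape of the edge.** For kind (iii), $E_\alpha$ converges in $C^2$ to a function with a nondegenerate extremum at the origin. Hence $G\geq\mathrm{const}\,|\mathbf p-\mathbf p_k|^2$ near the displaced extremum $\mathbf p_k$, and $\int G^{-1}=O(1)$.

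For kinds (i) and (ii), write $\mathbf p=\mathbf p_c+r\mathbf n$, where $\mathbf p_c=\pm\mathbf k/2$ is the center of one Fermi sphere. For kind (i), choose the sphere of radius $p_*$. If $\mathbf p_c=\mathbf k/2$, then

$$
E_\alpha=\varepsilon_{\alpha+m}(|r\mathbf n+\mathbf k|)-\varepsilon_\alpha(r),
$$

and the other choice is symmetric.

At fixed $r$ near $p_*$, the function $\iota E_\alpha$ is least at one of the poles $\mathbf n=\pm\mathbf k/k$. Measure the polar angle $\vartheta$ from that pole. The excess over the value at the pole is $(v+o(1))k(1-\cos\vartheta)$. Here $v$ is the modulus of the velocity, at $p_*$, of the level whose argument is shifted by $\mathbf k$. For kind (ii), the two velocities coincide.

As a function of $r$, the value at the pole differs from $\Delta_\alpha(r)$ by $O(k)$ in $C^1$ and by $o(1)$ in $C^2$. Therefore,

$$
|E_\alpha-\omega_*|=(1+o(1))\times
\begin{cases}
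|\Delta_\alpha'|\,|r-p_*|+vk(1-\cos\vartheta), & \text{(i)}\\[2pt]
\tfrac12|\Delta_\alpha''|\,(r-r_k)^2+vk(1-\cos\vartheta), & \text{(ii)}
\end{cases} \tag{14}
$$

where $r_k=p_*+O(k)$. The error tends to zero as $k\to0$ and $r\to p_*$, uniformly in $\mathbf n$.

Fix a thin layer $\mathcal S=\Omega_\alpha\cap\{|r-p_*|<r_0\}$. Outside this layer, and in all other components, $G$ is bounded away from zero. Define

$$
\rho_k(\mathbf n)=\frac{|P'(\omega_*)|}{p_*^2}\int_{\mathcal S}\frac{r^2\,dr}{G}.
$$

The integrand, with its prefactor, is $(1+o(1))/|E_\alpha-\omega_*|$. The radial integral is one-sided for kind (i) and two-sided for kind (ii). Integrating (14) gives $\rho_k/\Lambda\to\rho$ in $L^1(S^2)$, where

$$
\text{(i)}\ \ \Lambda=\ln\frac{p_*}k,\quad\rho=\frac1{|\Delta_\alpha'|};\qquad
\text{(ii)}\ \ \Lambda=k^{-1/2},\quad\rho=\frac{\pi}{\sqrt{|\Delta_\alpha''|v}\,\sin(\vartheta/2)}. \tag{15}
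$$

Indeed, the region where $|r-p_*|$ exceeds any fixed number contributes $O(1)$, which gives pointwise convergence. The ratios $\rho_k/\Lambda$ are dominated by multiples of the integrable functions $1+|\ln(1-\cos\vartheta)|$ and $1/\sin(\vartheta/2)$, respectively. In particular, $\int G^{-1}<\infty$ for $k>0$.

**Step 3. Reduction to the sphere.** Put $W(\mathbf x)=(1+|\mathbf x|)^{-s/2}$ and $X=WYW$, so that the matrix function $Y$ is bounded. Let $\Phi$ be the Fourier transform restricted to the regions $\Omega_\alpha$. Then $\mathcal X=(\Phi W)Y(\Phi W)^*$ and $\|\Phi W\|_2=O(1)$.

Expand the cubic polynomial in (13). The terms linear in $\mathcal X$ have the form $E^i\mathcal XE^j$. Their coefficients $c_{ij}$ are those of the divided difference of $P$, so $\sum c_{ij}\omega_*^{i+j}=P'(\omega_*)$. Every other term has the form $E^i\mathcal XZ_1\mathcal XE^j$, with $\|Z_1\|=O(1)$.

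Thus $B$ is a finite sum of terms $A_iYA_j^*$ and $A_iZA_j^*$, where

$$
A_i=G^{-1/2}E^i\Phi W,\qquad\|Z\|_1=O(1).
$$

By Step 2, each $A_i$ is Hilbert–Schmidt. Hence $B$ is of trace class, which proves that $N_m(k)$ is finite. For kind (iii), $\|B\|_1=O(1)$, so the edge contributes $O(1)$.

For kinds (i) and (ii), freeze the radial momentum by defining

$$
(Au)(\mathbf p)=\frac{1_{\mathcal S}(\mathbf p)}{\sqrt{G(\mathbf p)}}\int d^3x\,e^{-i(\mathbf p_c+p_*\mathbf n)\mathbf x}\,W(\mathbf x)u_\alpha(\mathbf x).
$$

Choose $1<a<\min(2,s-3)$. Since $|e^{iy}-1|^2\le4|y|^a$ and $|\mathbf x|^aW^2$ is integrable, Eq. (14) gives

$$
\|A_0-A\|_2^2\le\mathrm{const}\Big(1+\int_{\mathcal S}\frac{|r-p_*|^a}{G}\,d^3p\Big)=O(1).
$$

For kind (ii), we used $|r-p_*|^a\le\mathrm{const}\,(|r-r_k|^a+k^a)$ and $\int G^{-1}=O(k^{-1/2})$.

The function $G^{-1/2}(E-\omega_*)$ is uniformly bounded, so $\|A_i-\omega_*^iA\|_2=O(1)$ as well. Collecting terms, we obtain

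$$
B=B_0+AZA^*+AR^*+RA^*+R',\qquad B_0=P'(\omega_*)AYA^*. \tag{16}
$$

Here $Z$ and $R'$ are self-adjoint, and $\|Z\|_1$, $\|R\|_2$ and $\|R'\|_1$ are all $O(1)$.

Fix a small $\delta>0$. We have

$$
\pm(AR^*+RA^*)\le\delta AA^*+\delta^{-1}RR^*.
$$

Also, $|Z|$ is at most $\delta$ plus an operator of rank $O(1/\delta)$. Hence $\pm(B-B_0)$ is at most $2\delta AA^*$, plus an operator of rank $O(1/\delta)$, plus a positive operator of trace $O(1/\delta)$. The min–max principle gives

$$
n(1+\delta;B_0-2\delta AA^*)-O(\delta^{-2})\le n(1;B)\le n(1-\delta;B_0+2\delta AA^*)+O(\delta^{-2}). \tag{17}
$$

The function $Au$ is $G^{-1/2}1_{\mathcal S}$ times a function of $\mathbf n$ alone. Moreover, the phase $e^{-i\mathbf p_c\mathbf x}$ commutes with $W$ and $Y$. Performing the radial integral therefore defines an isometry $J$ from $L^2(S^2)$ for which

$$
B_0=\iota\sigma_\alpha J\rho_k^{1/2}\,\mathcal T[X_{\alpha\alpha}]\,\rho_k^{1/2}J^*,\qquad
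AA^*=\frac{J\rho_k^{1/2}\,\mathcal T[W^2]\,\rho_k^{1/2}J^*}{|P'(\omega_*)|}. \tag{18}
$$

Here $\mathcal T[U]$ is the operator on $L^2(S^2)$ with kernel $(2\pi)^{-3}p_*^2\,\hat U\big(p_*(\mathbf n-\mathbf n')\big)$.

**Step 4. The count.** By (17) and (18), it remains to count the eigenvalues of $\rho_k^{1/2}T_\pm\rho_k^{1/2}$, where

$$
T_\pm=\iota\sigma_\alpha\mathcal T[X_{\alpha\alpha}]\pm c'\delta\,\mathcal T[W^2]
$$

and $c'$ is a fixed upper bound for $2/|P'(\omega_*)|$. By Lemma 1 of the Appendix, the eigenvalues of $T_\pm$ on spherical harmonics of degree $l$ satisfy

$$
l^{s-1}t_l\to\gamma_sp_*^{s-1}(\iota\sigma_\alpha C_\alpha\pm c'\delta).
$$

If $\iota\sigma_\alpha C_\alpha<0$, fix $\delta$ so small that this limit is negative. Then $T_+$ has finitely many positive eigenvalues, and the edge contributes $O(1)$.

If the edge is binding, apply Lemma 2, and let first $k\to0$ and then $\delta\to0$. This gives

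$$
n(1;B)=(1+o(1))\,p_*^2\,\big\langle(\gamma_s|C_\alpha|\Lambda\rho)^{2/(s-1)}\big\rangle, \tag{19}
$$

where $\langle\cdot\rangle$ is the average over $S^2$. The variable $\sin^2(\vartheta/2)$ is uniformly distributed on $[0,1]$, so

$$
\big\langle\sin^{-2/(s-1)}(\vartheta/2)\big\rangle=\frac{s-1}{s-2}.
$$

Inserting (15) into (19) yields (11) and (12).

Finally, let $k=0$, and move $\omega_*$ a distance $\eta$ into the gap. Equation (14) then holds with $\eta$ in place of $vk(1-\cos\vartheta)$. All the steps apply with $\Lambda\rho=\ln(1/\eta)/|\Delta_\alpha'|$ for kind (i), and with $\Lambda\rho=\pi\sqrt{2/(|\Delta_\alpha''|\eta)}$ for kind (ii). The count (19) diverges as $\eta\to0$, so $N_m(0)=\infty$. ∎

**Existence of binding edges.** Suppose that no level is empty and all $C_\alpha$ have the same sign, as for a spin-independent van der Waals tail. Then a binding edge always exists. Indeed, the bands with $\sigma_\alpha=+1$ lie above $\mu$, and those with $\sigma_\alpha=-1$ lie below it. For $C_\alpha>0$, the edge nearest to $\mu$ is binding. For $C_\alpha<0$, the edge farthest from $\mu$ is binding.

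**Both laws occur.** Take $F=1/2$, $p_\alpha>p_{\alpha+m}>0$, and a weak spin-independent potential. Let its Fourier transform be radial, smooth, compactly supported, and equal to $u_1q^2+u_2q^4$ for $q\le3p_\alpha$. Equation (3) gives

$$
\Delta_\alpha(p)=\mathrm{const}+b_\alpha\big[(u_1+\tfrac{10}3u_2\overline{p^2})\,p^2+u_2p^4\big],
$$

where $\overline{p^2}$ is the mean over the shell. For $u_2=0$ and $u_1\ne0$, both edges are of kind (i). For $u_2<0$ and suitable $u_1$, the upper edge is of kind (ii) and the lower one is of kind (i). Adding a small attractive term proportional to $(1+r)^{-6}$ changes $\Delta_\alpha$ slightly in $C^2$. It therefore preserves the kinds of the edges and makes the upper one binding.

## 5. Results and discussion

We have counted the undamped spin waves of a degenerate Fermi gas for every half-integer spin, every channel $m\ne0$ and finite polarization. For contact interaction, Eq. (9) extends the solution of [5] from $|m|=2F$ to all branches.

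For finite-range interaction, the theorem shows that the integrals of the potentials do not determine the spectrum. A contact interaction generically gives $d$ branches, whereas a potential with the same integrals can give an unbounded number. For the van der Waals tail, $\gamma_6=3/16$, and the two laws read

$$
N_*=p_*^2\left[\frac{3|C_\alpha|}{16|\Delta_\alpha'|}\ln\frac{p_*}k\right]^{2/5},\qquad
N_*=\frac54\,p_*^2\left[\frac{9\pi^2C_\alpha^2}{256|\Delta_\alpha''|vk}\right]^{1/5}.
$$

Equation (19) has a simple reading. A particle–hole pair with orbital momentum $l$ has impact parameter $l/p_*$ and feels a potential of strength proportional to $l^{1-s}$. The large density of states at the edge binds the pair up to $l_{\max}=p_*(\gamma_s|C_\alpha|\Lambda\rho)^{1/(s-1)}$, and the number of modes is $\langle l_{\max}^2\rangle$. Thus Silin's infinite family survives finite polarization, and a nonzero wave number cuts it off.

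The results have definite limits. They concern the collisionless mean-field equation, and the divergence is slow. Modes of large $l$ lie very close to the continuum, so collisions, thermal smearing and trapping will hide most of them. The theorem does not cover degenerate edges or eigenvalues embedded in the continuum. For Bose gases and positive temperatures, we have only the exact equation (6).

## Appendix. Operators on the sphere

**Lemma 1.** *Let $U$ be bounded and radial, with $r^sU(r)\to C$. The eigenvalues of $\mathcal T[U]$ on spherical harmonics of degree $l$ satisfy $l^{s-1}t_l\to\gamma_sCp_*^{s-1}$.*

*Proof.* The expansion of a plane wave in spherical harmonics gives

$$
t_l=\frac2\pi p_*^2\int_0^\infty U(r)j_l(p_*r)^2r^2\,dr.
$$

For $U=r^{-s}$ and $2l>s-3$, the Weber–Schafheitlin integral [18, §13.41] gives

$$
t_l=p_*^{s-1}\int_0^\infty J_{l+1/2}(y)^2\,y^{1-s}dy
=\gamma_sp_*^{s-1}\,\frac{\Gamma\big(l+\frac{3-s}2\big)}{\Gamma\big(l+\frac{1+s}2\big)}.
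$$

The ratio of gamma functions is asymptotic to $l^{1-s}$. Since $|j_l(y)|\le y^l/(2l+1)!!$, any fixed region $r<R$ contributes less than every power of $1/l$. For $r>R$, we have $|U-Cr^{-s}|\le\delta r^{-s}$, with $\delta\to0$ as $R\to\infty$. ∎

**Lemma 2.** *Put $q=2/(s-1)$. Let $T$ be a self-adjoint rotation-invariant operator on $L^2(S^2)$ with $l^{s-1}t_l\to\kappa>0$. Let $0\le f_k\to f$ in $L^1(S^2)$, and let $\Lambda\to\infty$ as $k\to0$. Then, for each $\lambda>0$,*

$$
n\big(\lambda;\Lambda f_k^{1/2}Tf_k^{1/2}\big)=(\kappa\Lambda/\lambda)^q\big[\langle f^q\rangle+o(1)\big].
$$

*Proof.* Let $S=(1-\nabla^2)^{-(s-1)/4}$ on the sphere, and let $h\in L^2(S^2)$. Split $hS$ at degree $l_0$. The part with $l<l_0$ has rank at most $l_0^2$. By the addition theorem, the squared Hilbert–Schmidt norm of the rest is

$$
\langle|h|^2\rangle\sum_{l\ge l_0}(2l+1)\big(1+l(l+1)\big)^{-(s-1)/2}\le\mathrm{const}\,\|h\|^2\,l_0^{3-s}.
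$$

The singular values of $hS$ therefore obey

$$
\mathsf s_n(hS)\le\mathrm{const}\,\|h\|\,n^{-1/(2q)}. \tag{A.1}
$$

Since $f_k^{1/2}\to f^{1/2}$ in $L^2$, we can choose a smooth $h>0$ with $\|f_k^{1/2}-h\|\le\delta$ for all small $k$. Also, $S^{-1}TS^{-1}-\kappa$ is the sum of a finite-rank operator and an operator of norm at most $\delta$.

Apply (A.1) together with the Ky Fan inequalities for singular values of sums and products [15]. Up to a rank $n_\delta$ independent of $k$, the difference

$$
f_k^{1/2}Tf_k^{1/2}-\kappa hS^2h
$$

then has singular values at most $\mathrm{const}\,\delta\,n^{-1/q}$. After multiplication by $\Lambda$, at most $n_\delta+(\mathrm{const}\,\delta\Lambda/\epsilon)^q$ of its singular values exceed $\epsilon$.

We now use Weyl's law [19]. For a positive elliptic pseudodifferential operator of positive order on a closed surface, the number of eigenvalues below $t$ is asymptotic to $(2\pi)^{-2}$ times the phase-space volume where the principal symbol is below $t$. The inverse of $hS^2h$ is such an operator, with symbol $|\xi|^{s-1}/h^2$. Hence

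$$
n(\lambda\pm\epsilon;\kappa\Lambda hS^2h)=(1+o(1))\Big(\frac{\kappa\Lambda}{\lambda\pm\epsilon}\Big)^q\langle h^{2q}\rangle.
$$

Combine the two estimates by the min–max principle, and let $k\to0$, $\delta\to0$ and $\epsilon\to0$ in this order. Since $q<1$, we have $\langle h^{2q}\rangle\to\langle f^q\rangle$, which completes the proof. ∎

## References

1. S.-K. Yip and T.-L. Ho, Phys. Rev. A **59**, 4653 (1999).
2. S. S. Natu and E. J. Mueller, Phys. Rev. A **81**, 053617 (2010).
3. J. Heinze et al., Phys. Rev. Lett. **110**, 250402 (2013).
4. M. Bulakhov, A. S. Peletminskii and Yu. V. Slyusarenko, arXiv:2305.14043.
5. M. Bulakhov, A. S. Peletminskii and Yu. V. Slyusarenko, *General collisionless kinetic approach to studying excitations in arbitrary-spin quantum atomic gases*, arXiv:2409.16995.
6. M. Bulakhov, A. S. Peletminskii and Yu. V. Slyusarenko, arXiv:2605.22375.
7. V. P. Silin, Sov. Phys. JETP **6**, 945 (1958).
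8. D. L. Maslov, A. Kumar and S. Maiti, arXiv:2208.05123.
9. V. P. Mineev, Phys. Rev. B **69**, 144429 (2004).
10. T. T. Nguyen and C. You, arXiv:2604.18952.
11. Y. Dan, arXiv:2608.29671.
12. A. Laptev, O. Safronov and T. Weidl, in *Nonlinear Problems in Mathematical Physics and Related Topics I* (Kluwer, 2002).
13. C. Hainzl and R. Seiringer, Math. Nachr. **283**, 489 (2010).
14. J.-C. Cuenin and K. Merz, arXiv:2202.05212.
15. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).
16. T. Moriya, *Spin Fluctuations in Itinerant Electron Magnetism* (Springer, 1985).
17. S. Stringari, Phys. Rev. Lett. **102**, 110406 (2009).
18. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944).
19. L. Hörmander, Acta Math. **121**, 193 (1968).
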